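\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{mainresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{cited}{Theorem}
\newtheorem*{ubconj}{Ubiquity Conjecture}
\newtheorem*{maincor}{Corollary}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Edge-ubiquity beyond the double ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a countable graph that contains arbitrarily many, but not infinitely many, edge-disjoint copies of the tree formed by two double rays and an edge between them.
This answers a question of Bowler, Carmesin and Pott.
The construction also refutes the edge-disjoint analogue of Andreae's Ubiquity Conjecture.
With a single exception, we decide for every leafless tree with finitely many ends whether it is edge-ubiquitous.
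\end{abstract}

\maketitle

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.72,v/.style={circle,fill,inner sep=1.1pt}]
\foreach \n in {1,...,4}{
  \draw[gray] (7.5,-1.6)--(3*\n,0);
  \draw[very thick,->] (3*\n-1.5,0.3)--(3*\n-1.5,3.2) node[above]{$R_{\n}$};
  \foreach \j in {0,2,4}{
    \draw (3*\n-3,0)--(3*\n-1.5,0.3+0.45*\j) node[v]{};
    \draw (3*\n,0)--(3*\n-1.5,0.75+0.45*\j) node[v]{};
  }
  \node[v,label=below:{$z_{\n}$}] at (3*\n,0) {};
}
\node[v,label=below:{$p=z_0$}] at (0,0) {};
\node[v,label=below:{$q$}] at (7.5,-1.6) {};
\node at (13.2,0.8) {$\cdots$};
\end{tikzpicture}
\caption{The graph $W$}
\label{fig:W}
\end{figure}

\section{Introduction}

\noindent ``We could ask which other graphs are edge-ubiquitous.'' (Bowler, Carmesin and Pott~\cite{BCP}).
Here, a graph $H$ is \emph{edge-ubiquitous} if every graph that has $m$ edge-disjoint subgraphs isomorphic to $H$ for each integer $m$ has infinitely many.
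The notion is modelled on the theorems of Halin~\cite{H65,H70} that the ray and the double ray have the corresponding property for vertex-disjoint copies.
The ray is edge-ubiquitous too, even if its first vertex is prescribed~\cite{A81}.
Andreae~\cite{A81} conjectured in 1981 that the double ray is edge-ubiquitous, and this was proved in~\cite{BCP}.
In Section~6 of that paper, the authors ask whether the same holds for the graph obtained from two disjoint double rays by joining them with a single edge.
After its shape, we call this graph the \emph{H-tree}.

We show that the answer is no.
The idea comes from Kurkofka's \emph{whirl graph}~\cite{K}, which contains arbitrarily many but not infinitely many edge-disjoint $u$--$v$ paths that pairwise traverse their common vertices in the same order; see also~\cite{PRS}.
That graph is built in layers.
Every path has a deepest layer, and what it does there puts it in conflict with all the paths in still deeper layers, because cutvertices leave those no way around it.
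A ray need not have a deepest layer, so this idea does not apply to rays as it stands.
But if a graph has two disjoint rays, then one of them can be made to bar the way of the other.
This happens in the graph $W$ of Figure~\ref{fig:W}.
Its layers are infinite versions of those of the \emph{condensed wall}, which Bruhn, Heinlein and Joos~\cite{BHJ} introduced to study the edge-Erd\H{o}s--P\'osa property of finite graphs.

A \emph{branch vertex} is a vertex of degree at least three.
Let us say that a graph has \emph{finite type} if it is connected, locally finite, and has only finitely many branch vertices.
A \emph{spider} is a locally finite tree with at most one branch vertex.

\begin{mainresult}\label{main}
The H-tree is not edge-ubiquitous.
More generally, every edge-ubiquitous graph of finite type with at least two ends is a spider.
\end{mainresult}

\subsection*{Applications}

We take Theorem~\ref{main} further in two directions.

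The first concerns minors.
A graph $H$ is \emph{ubiquitous} with respect to a containment relation if every graph that contains $m$ vertex-disjoint copies of $H$ in this sense, for each~$m$, contains infinitely many.
Extending results of Halin~\cite{H75} and Andreae~\cite{A79}, Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen proved the following.

\begin{cited}[\cite{U1}]
Every tree is ubiquitous with respect to topological minors.
\end{cited}

\noindent The central problem of the area is due to Andreae~\cite{A02}:

\begin{ubconj}
Every connected locally finite graph is ubiquitous with respect to minors.
\end{ubconj}

\noindent The conjecture holds for graphs of finite tree-width~\cite{U3}, and Carmesin~\cite{C} showed that connectedness cannot be dropped.
Our graph $W$ shows that both the theorem and the conjecture become false when `vertex-disjoint' is replaced with `edge-disjoint':

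\begin{mainresult}\label{minors}
There are a tree $T$ of maximum degree three with exactly two ends and a countable graph $G$ such that $G$ has arbitrarily many edge-disjoint subgraphs isomorphic to~$T$, but not infinitely many edge-disjoint subgraphs that contain $T$ as a minor.
\end{mainresult}

The second direction concerns the spiders, which Theorem~\ref{main} leaves out.
Write $S_k$ for the union of $k$ rays that have the same first vertex, the \emph{centre}, and are otherwise disjoint.
Thus $S_1$ is the ray and $S_2$ is the double ray.
Another layered construction shows that the theorem of Bowler, Carmesin and Pott does not extend to~$S_5$, not even in locally finite graphs:

\begin{mainresult}\label{five}
For every spider $H$ with at least five ends there is a locally finite one-ended graph that contains arbitrarily many, but not infinitely many, edge-disjoint copies of~$H$.
\end{mainresult}

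\noindent It does extend to $S_3$, by the following result.
The case $k=2$ is the theorem of~\cite{BCP}.

\begin{mainresult}\label{three}
Let $k\ge 1$.
If a graph has arbitrarily many edge-disjoint connected subgraphs that each contain $k$ disjoint rays, then it has infinitely many.
In particular, $S_3$ is edge-ubiquitous.
\end{mainresult}

An infinite leafless tree with finitely many ends has finite type and at least two ends.
If it is a spider then it is some~$S_k$, and it is a spider if it has at most three ends.
So Theorems~\ref{main}, \ref{five} and~\ref{three} combine as follows.

\begin{maincor}
An infinite leafless tree with finitely many ends, other than $S_4$, is edge-ubiquitous if and only if it has at most three ends.
\end{maincor}

\noindent We have not been able to decide whether $S_4$ is edge-ubiquitous.

Section~\ref{sec:main} contains the construction of $W$ and the proof of Theorem~\ref{main}.
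Theorems~\ref{minors}, \ref{five} and~\ref{three} are proved in Sections~\ref{sec:minors}, \ref{sec:five} and~\ref{sec:three}, respectively.

\section{Proof of Theorem 1}\label{sec:main}

\noindent Our terminology follows~\cite{D}.
A \emph{copy} of $H$ in $G$ is a subgraph of $G$ isomorphic to~$H$.

The graph $W$ consists of vertices $q,z_0,z_1,\ldots$ and, disjoint from these and from each other, rays $R_n=w_n^0w_n^1w_n^2\ldots$ for $n\ge1$, together with the edges
\[
 qz_n,\qquad z_{n-1}w_n^{2j},\qquad z_nw_n^{2j+1}\qquad (n\ge 1,\ j\ge 0).
\]
We write $p:=z_0$.
A \emph{pair} is an ordered pair $(P,Q)$ of disjoint rays in $W$ such that $P$ starts at $p$ and $Q$ starts at~$q$.
Two pairs $(P,Q)$ and $(P',Q')$ are \emph{edge-disjoint} if $P\cup Q$ and $P'\cup Q'$ are.

Theorem~\ref{main} will follow from the fact that pairs are not edge-ubiquitous.
We first show that the ray $P$ of a pair has a deepest layer and must cross all the earlier ones.

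\begin{lemma}\label{control}
For every pair $(P,Q)$ there is an integer $n\ge 1$ such that $P$ contains a tail of $R_n$ and an edge of each of $R_1,\ldots,R_{n-1}$.
\end{lemma}

\begin{proof}
The second vertex of $Q$ is $z_m$ for some $m\ge 1$.
Hence $P$ lies in the component of $W-\{q,z_m\}$ that contains~$p$.
This component consists of $z_0,\ldots,z_{m-1}$ and $R_1,\ldots,R_m$.
Some tail of $P$ avoids $z_0,\ldots,z_{m-1}$.
It therefore lies in a single~$R_n$, and so it is a tail of~$R_n$.

Let $1\le i<n$, and let $A$ consist of $z_0,\ldots,z_{i-1}$, the vertices of $R_1,\ldots,R_{i-1}$, and the vertices $w_i^{j}$ with $j$ even.
Every edge of $W-q$ with exactly one endvertex in $A$ belongs to~$R_i$.
As $P$ avoids $q$, starts in $A$ and has a tail outside~$A$, it contains an edge of~$R_i$.
\end{proof}

The integer $n$ in Lemma~\ref{control} is unique, and we call it the \emph{depth} of the pair.

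\begin{theorem}\label{pairs}
The graph $W$ contains $m$ edge-disjoint pairs for every~$m$, but it does not contain infinitely many.
\end{theorem}

\begin{proof}
Given $m$, we define pairs $(P_i,Q_i)$ for $i=1,\ldots,m$.
The ray $P_i$ runs from $z_0$ to $z_{i-1}$ along the paths
\[
 z_{n-1}\,w_n^{2i}\,w_n^{2i+1}\,z_n\qquad(1\le n<i),
\]
moves from $z_{i-1}$ to $w_i^{2m+2}$, and then follows the tail of $R_i$ that starts there.
The ray $Q_i$ starts with the edge $qz_{m+i}$ and then follows all of $R_{m+i+1}$.
These are $m$ edge-disjoint pairs.

Now consider any set of edge-disjoint pairs, and let $(P,Q)$ be one of them, of depth $n$ say.
Any two tails of a ray share an edge, so our pairs have distinct depths.
In particular, at most $n$ of them have depth at most~$n$.
By Lemma~\ref{control}, each of the others uses an edge of~$R_n$.
But only finitely many edges of $R_n$ are not on~$P$.
Hence the set is finite.
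\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $H$ be a graph of finite type with $k\ge2$ ends that is not a spider.
We can write $H$ as the union of a finite connected graph $K$, which contains all the branch vertices of~$H$, and rays $L_1,\ldots,L_k$ that meet $K$ precisely in their first vertices and are disjoint outside~$K$.
Then $K$ contains two branch vertices of~$H$, or else a branch vertex and a cycle.
For the H-tree we have $k=4$, and $K$ can be taken to be a single edge.

Put $s:=2|V(K)|$.
Let $F$ consist of $K$ and the initial segments of length $s$ of the rays~$L_i$, and let $h_i$ be the last vertex of the segment of~$L_i$.
We call $h_1,\ldots,h_k$ the \emph{hubs}.
Let $G$ be the union of the following graphs, which are disjoint except for the hubs:
\begin{itemize}
\item copies $F_1,F_2,\ldots$ of $F$, in each of which $h_i$ is the copy of itself for all~$i$;
\item the graph $W'$ obtained from $W$ by replacing every edge with a path of length~$s$, where $p=h_1$ and $q=h_2$;
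\item for each $i\ge3$, a countably infinite family of rays that start at~$h_i$.
\end{itemize}
We write $K_n$ for the copy of $K$ in~$F_n$.

Given $m$, take $m$ edge-disjoint pairs in $W$ from Theorem~\ref{pairs}.
The subdivision of the $n$th pair, the graph $F_n$, and the $n$th rays at $h_3,\ldots,h_k$ together form a copy of~$H$.
These $m$ copies are edge-disjoint.

By Theorem~\ref{pairs}, the proof will be complete once we have shown the following:
\begin{quote}
\emph{Every copy of $H$ in $G$ contains the subdivision in $W'$ of a pair.}
\end{quote}
Let $H'=K'\cup L'_1\cup\dots\cup L'_k$ be such a copy, and let $v\in K'$ be a branch vertex of~$H'$.
Every vertex of $K'$ has distance less than $s/2$ from~$v$.

Suppose that $v$ lies in no~$K_n$.
As $v$ has degree at least three in~$G$, it is a hub or a vertex of~$W$.
So every edge at $v$ starts a path of length $s$ whose inner vertices have degree two in~$G$.
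The vertices at distance less than $s/2$ from $v$ therefore induce a tree, and all of them except $v$ have degree two in~$G$.
This is impossible, since $K'$ contains a cycle or a second branch vertex of~$H'$.

Thus $v\in K_n$ for some~$n$.
The hubs have distance $s$ from $K_n$, so $K'$ lies in $F_n-\{h_1,\ldots,h_k\}$.
This is a finite component of $G-\{h_1,\ldots,h_k\}$.
Hence each of the rays $L'_1,\ldots,L'_k$ contains a hub.
These $k$ rays are disjoint outside~$K'$, so each contains exactly one of the $k$ hubs, and every hub lies on one of them.
After its hub, each ray stays in an infinite component of $G-\{h_1,\ldots,h_k\}$.
The two tails that start at $h_1$ and $h_2$ therefore lie in~$W'$, where they form the subdivision of a pair.
\end{proof}

\section{Finding pairs in minors}\label{sec:minors}

\noindent In the last proof, subdividing $W$ kept the finite part of $H$ out of it.
This has no effect on minors, so we use path-width instead.
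We need two standard facts about finite graphs: path-width does not increase when we take minors, and trees of maximum degree three have unbounded path-width; see~\cite[Chapter~12]{D}.

\begin{lemma}\label{pw}
Some finite tree $B$ of maximum degree three is not a minor of~$W$.
\end{lemma}

\begin{proof}
For every $N$, the sets $\{q,z_{n-1},z_n,w_n^j,w_n^{j+1}\}$ with $1\le n\le N$ and $0\le j\le N$, ordered lexicographically by $(n,j)$, form a path-decomposition of the subgraph induced by their union.
So the finite subgraphs of $W$ have path-width at most four.
Every finite minor of $W$ is a minor of a finite subgraph, so it suffices to choose $B$ of path-width at least five.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minors}]
Let $T$ be obtained from a double ray $\ldots x_{-1}x_0x_1\ldots$ and three disjoint copies $B_1,B_2,B_3$ of the tree $B$ from Lemma~\ref{pw} by joining $x_i$ to a leaf of $B_i$ for $i=1,2,3$.
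Let $F$ be the subtree of $T$ induced by $x_0,\ldots,x_4$ and the vertices of the~$B_i$.
Let $G$ be the union of $W$ and copies $F_1,F_2,\ldots$ of~$F$, where each copy of $x_0$ is $p$, each copy of $x_4$ is~$q$, and these graphs are otherwise disjoint.
The union of a pair with any $F_n$ is a copy of~$T$.
So by Theorem~\ref{pairs}, $G$ contains arbitrarily many edge-disjoint copies of~$T$.

By the same theorem, it remains to find a pair in every subgraph $G'\subseteq G$ that contains $T$ as a minor.
Let $(V_x)_{x\in V(T)}$ be the branch sets, which may be infinite.
For $i=1,2,3$ let $Y_i$ be the union of the branch sets of $x_i$ and of the vertices of~$B_i$.
These three sets are disjoint and connected in~$G'$, and by Lemma~\ref{pw} none of them is contained in $V(W)$.
Some $Y_i$ avoids both $p$ and~$q$, and hence lies in $F_n-\{p,q\}$ for some~$n$.

For every integer $j$ choose an edge of $G'$ between $V_{x_j}$ and $V_{x_{j+1}}$, and link consecutive edges by paths inside the branch sets.
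This gives a double ray in $G'$ through a vertex $v\in V_{x_i}\subseteq Y_i$.
Its two subrays that start at $v$ both leave the finite component $F_n-\{p,q\}$ of $G-\{p,q\}$.
So one of them contains $p$ and the other contains~$q$.
Their tails from $p$ and from $q$ lie in~$W$, and they form a pair.
\end{proof}

\section{Spiders with at least five ends}\label{sec:five}

\noindent The graph $W$ is of no use for spiders, since it has infinitely many rays that start at $q$ and are otherwise disjoint.
We replace its layers with finite ones.
A spider will have to cross the layer of its centre in one direction, and all the deeper layers in the other.

The layers are the grids used by Garg, Vazirani and Yannakakis~\cite{GVY} in their study of edge-disjoint paths.
The graph $C_n$ has four \emph{terminals} $\ell,r,t,b$ and \emph{inner} vertices $u_{ij},v_{ij}$ for $1\le i,j\le n$.
It is the union of $n$ \emph{rows} and $n$ \emph{columns}, which are the paths
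\[
 \ell\,u_{i1}v_{i1}\,u_{i2}v_{i2}\ldots u_{in}v_{in}\,r
 \qquad\text{and}\qquad
 t\,u_{1j}v_{1j}\,u_{2j}v_{2j}\ldots u_{nj}v_{nj}\,b,
\]
respectively.
The rows are pairwise edge-disjoint, and so are the columns.
We call the $\ell$--$r$ paths in $C_n-\{t,b\}$ \emph{horizontal}, and the $t$--$b$ paths in $C_n-\{\ell,r\}$ \emph{vertical}.

\begin{lemma}\label{cross}
Every horizontal path in $C_n$ shares an edge with every vertical path.
\end{lemma}

\begin{proof}
Draw the rows and columns as in a square grid, and stretch each crossing point to a short diagonal edge $u_{ij}v_{ij}$.
This embeds $C_n$ in a disc with $\ell,t,r,b$ on the boundary in this order.
Hence the two paths meet, necessarily in an inner vertex of~$C_n$.
That vertex has degree three, and each path uses two of the edges at it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{five}]
The spider $H$ consists of $S_k$, for some $k\ge5$, and finitely many finite paths that start at the centre, its \emph{short legs}.

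Take disjoint copies of $C_1,C_2,\ldots$, and denote the terminals of $C_n$ by $\ell_n,r_n,t_n,b_n$.
For every $n\ge1$ add new vertices $x_n^1,\ldots,x_n^k$ and $y_n^4,\ldots,y_n^k$, and write
\[
 y_n^1:=\ell_n,\qquad y_n^2:=t_n,\qquad y_n^3:=b_n.
\]
An \emph{$n$-bundle} between two vertices consists of $n$ paths of length two between them, each with a new middle vertex.
For every $n\ge1$ we add $n$-bundles between
\begin{itemize}
\item $x_n^j$ and $y_n^j$, for $1\le j\le k$;
\item $r_n$ and $x_{n+1}^1$, and between $y_n^j$ and $x_{n+1}^j$ for $2\le j\le k$;
\item $x_n^1$ and $x_n^4$, and between $x_n^2$ and $x_n^5$;
\item $t_n$ and each of $\ell_n$, $r_n$ and the vertices $y_n^j$ with $6\le j\le k$.
\end{itemize}
Finally, we attach $n$ new copies of every short leg to~$t_n$.
The resulting graph $G$ is locally finite and has one end.

Let us find $n$ edge-disjoint copies of $H$ with centre~$t_n$.
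The $i$th copy uses only the $i$th path of any bundle, and it uses the $i$th copies of the short legs.
Its $k$ rays begin with the following routes:
\begin{gather*}
 t_n\,r_n\,x_{n+1}^1,\qquad t_n\,x_{n+1}^2,\qquad t_n\,b_n\,x_{n+1}^3,\qquad
 t_n\,\ell_n\,x_n^1\,x_n^4\,y_n^4\,x_{n+1}^4,\\
 t_n\,x_n^2\,x_n^5\,y_n^5\,x_{n+1}^5,\qquad t_n\,y_n^j\,x_{n+1}^j\quad(6\le j\le k).
\end{gather*}
Here the step from $t_n$ to $b_n$ follows the $i$th column of~$C_n$, and all other steps follow bundles.
For every $m>n$, the first ray continues along $x_m^1\,\ell_m\,r_m\,x_{m+1}^1$, using the $i$th row of~$C_m$.
For $j\ge2$ the $j$th ray continues along $x_m^j\,y_m^j\,x_{m+1}^j$.
This defines $n$ edge-disjoint copies of~$H$.

We now show that $G$ does not even contain infinitely many edge-disjoint copies of~$S_k$.
Let $S$ be a copy of $S_k$ in~$G$, with centre~$c$.
Say that a set $U\subseteq V(G)\smallsetminus\{v\}$ \emph{encloses} a vertex $v$ if the component of $G-U$ containing $v$ is finite.
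If $U$ encloses~$c$, then each of the $k$ rays of $S$ meets~$U$.
Hence $|U|\ge k$, and if $|U|=k$ then each of these rays contains exactly one vertex of $U$ and every vertex of $U$ lies on one of them.

Every vertex that is not a terminal is enclosed by at most three vertices.
The terminals are enclosed as follows:
\begin{align*}
 \ell_n&\ \text{ by }\ \{x_n^1,r_n,t_n,b_n\}, &
 b_n&\ \text{ by }\ \{x_n^3,x_{n+1}^3,\ell_n,r_n,t_n\},\\
 r_n&\ \text{ by }\ \{x_{n+1}^1,\ell_n,t_n,b_n\}, &
 t_n&\ \text{ by }\ \{x_n^2,x_{n+1}^2,\ell_n,r_n,b_n\}\cup\{y_n^j\mid 6\le j\le k\}.
\end{align*}
Since $k\ge5$, we have $c\in\{t_n,b_n\}$ for some~$n$, which we call the \emph{level} of~$S$, and the set displayed for $c$ has size exactly~$k$.
One ray of $S$ therefore contains the other vertex of $\{t_n,b_n\}$ and no further vertex of that set.
This ray begins with a vertical path of~$C_n$.

Now let $m>n$.
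The set $Y:=\{y_m^1,\ldots,y_m^k\}$ also encloses~$c$, so some ray of $S$ meets $Y$ precisely in~$\ell_m$.
After $\ell_m$, this ray stays in an infinite component of $G-Y$.
The middle vertices of the two bundles at $\ell_m$ lie in finite components of $G-Y$, so the ray moves on to an inner vertex of~$C_m$.
It can leave the set of these inner vertices only through~$r_m$.
Thus $S$ contains a horizontal path of~$C_m$.

By Lemma~\ref{cross}, any two copies of $S_k$ of different levels share an edge.
As $t_n$ and $b_n$ have finite degree, every set of edge-disjoint copies of level $n$ is finite.
\end{proof}

\section{Finding infinitely many copies of $S_3$}\label{sec:three}

\noindent A \emph{$k$-ray} is a union of $k$ disjoint rays.
We follow the strategy of~\cite{BCP}: first find infinitely many edge-disjoint $k$-rays, and then connect them up by paths that involve only boundedly many of them at a time.
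The lemma below is due to Bowler, Carmesin and Pott, who treat $k=2$ in detail and outline the general case in~\cite[Section~6]{BCP}.
For completeness we include a proof, which is a shortened form of their argument with shapes.

\begin{lemma}[Bowler, Carmesin and Pott]\label{krays}
Let $\Delta$ be an integer and $G$ a graph without $\Delta+1$ disjoint rays.
If $G$ contains arbitrarily many edge-disjoint $k$-rays, then it contains infinitely many.
\end{lemma}

\begin{proof}
Fix a set of $m$ edge-disjoint $k$-rays for every~$m$.
Enumerate all these $k$-rays, and enumerate all their vertices.
By passing to tails we may assume that the $n$th $k$-ray avoids the first $n$ vertices.
Replacing $G$ with the union of our $k$-rays, we may then assume that $G$ is countable and locally finite.

For $A\subseteq V(G)$ let $\partial A$ be the set of vertices in $A$ that have a neighbour outside~$A$.
Let $U\subseteq V(G)$ be finite.
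Some set $X$ of at most $\Delta$ vertices meets every ray that starts in~$U$.
Indeed, otherwise Menger's theorem gives, for every~$d$, a set of $\Delta+1$ disjoint paths from $U$ to the vertices at distance $d$ from~$U$, and K\H{o}nig's infinity lemma turns these into $\Delta+1$ disjoint rays.
The components of $G-X$ that meet $U$ are rayless and hence finite.
Together with $X$ they form a finite set $A\supseteq U$ with $\partial A\subseteq X$.
So there are finite sets $A_1,A_2,\ldots$ with union $V(G)$ such that
\[
 |\partial A_j|\le\Delta\qquad\text{and}\qquad A_j\cup N(A_j)\subseteq A_{j+1}\qquad\text{for all }j.
\]

Direct the rays of each $k$-ray away from their first vertices, which we call its \emph{sources}, and fix an enumeration of each~$\partial A_j$.
The \emph{shape} of a $k$-ray $D$ at $A_j$ is the list of the in- and out-degrees of the vertices of $\partial A_j$ in $D\cap G[A_j]$.
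Only finitely many lists can occur.
Fix a free ultrafilter on the set of indices~$j$.
Every $k$-ray has a unique \emph{limit shape}, the shape which it has at $A_j$ for a set of $j$ in the ultrafilter.
By the pigeonhole principle there are a shape $\sigma$ and, for every $n\ge1$, a set $\cD_n=\{D_n^1,\ldots,D_n^n\}$ of $n$ edge-disjoint $k$-rays with limit shape~$\sigma$.
Put $\cD_0:=\emptyset$.
Finite intersections of sets in the ultrafilter are infinite.
So after passing to a subsequence of the $A_j$ we may assume that, for every $n\ge 1$, all members of $\cD_{n-1}\cup\cD_n$ have shape $\sigma$ at $A_n$ and have their sources in $A_n\smallsetminus\partial A_n$.

Let $E_n:=E(G[A_{n+1}])\smallsetminus E(G[A_n])$.
For $i\ge 1$ let $D^i$ be the digraph formed by the edges of $D_i^i$ in $G[A_{i+1}]$ and, for all $n>i$, the edges of $D_n^i$ in~$E_n$.
Consider a vertex~$v$, and let $n\ge i$ be minimal with $v\in A_{n+1}$.
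If $v\notin\partial A_{n+1}$, then $v$ has the same in- and out-degree in $D^i$ as in~$D_n^i$, and it can be a source of $D_n^i$ only if $n=i$.
If $v\in\partial A_{n+1}$, then $v$ has the same in- and out-degree in $D^i$ as in $D_{n+1}^i$, because $D_n^i$ and $D_{n+1}^i$ have the same shape at~$A_{n+1}$; and $v$ is not a source of~$D_{n+1}^i$.

Thus the $k$ sources of $D_i^i$ have in-degree zero and out-degree one in~$D^i$, while at every other vertex the in- and out-degree are equal and at most one.
So $D^i$ contains $k$ disjoint rays that start at these sources.
Suitable tails of them form a $k$-ray with all its edges in $\bigcup_{n\ge i}(E(D_n^i)\cap E_n)$.
These edge sets are disjoint for distinct~$i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Call a connected graph with $k$ disjoint rays a \emph{cluster}, and let $G$ contain arbitrarily many edge-disjoint clusters.
Every cluster contains a countable one, so we may assume that $G$ is countable.
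If infinitely many components of $G$ are clusters, we are done.
Otherwise one component contains arbitrarily many edge-disjoint clusters, so we may assume that $G$ is connected.

Suppose first that $G$ contains infinitely many disjoint rays, and extend their union to a spanning tree~$T$.
Pick $k+1$ of the rays, and let $T_0$ be a finite subtree containing their first vertices.
Then $T-E(T_0)$ has finitely many components, and our $k+1$ rays have tails in distinct ones.
Some component $T'$ contains infinitely many disjoint rays.
The other components together with $T_0$ form a cluster that is edge-disjoint from~$T'$.
Repeating this step in~$T'$, and so on, we obtain infinitely many edge-disjoint clusters.

By Halin's theorem~\cite{H65}, a graph with arbitrarily many disjoint rays has infinitely many.
So we may now assume that $G$ has no $\Delta+1$ disjoint rays, for some integer~$\Delta$.
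Say that a finite edge set $\Phi$ \emph{separates} two rays if they have tails in different components of $G-\Phi$.
This depends only on the ends of the rays, and $G$ has at most $\Delta$ ends.
Hence one finite set $\Phi_0$ separates every two rays that are separated by any finite edge set.
One of the finitely many components of $G-\Phi_0$ still contains arbitrarily many edge-disjoint clusters.
Replacing $G$ with it, we may assume that no finite edge set separates two rays.

By Lemma~\ref{krays} there are edge-disjoint $k$-rays $D_i=R_i^1\cup\dots\cup R_i^k$ for $i=0,1,2,\ldots$\,.
No $\Delta+1$ rays in $G$ have pairwise finite intersections.
After $k$ applications of Ramsey's theorem we may therefore assume that $R_i^j$ and $R_{i'}^j$ share infinitely many vertices, for all $i,i',j$.
We claim the following:
\begin{quote}
\emph{There is an infinite set $I$ of positive integers such that no finite edge set separates two of the rays $R_0^1,\ldots,R_0^k$ in $G':=G-\bigcup_{i\in I}E(D_i)$.}
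\end{quote}

Choose finite sets $\Phi_1\subseteq\Phi_2\subseteq\cdots$ with union $E(G)$ such that each $\Phi_n$ meets each $E(R_i^j)$ in the edge set of an initial segment, possibly empty.
This can be done because the rays $R_i^j$ are edge-disjoint.
Fix~$n$.
By the \emph{remainder} of $R_i^j$ we mean its maximal tail without edges in~$\Phi_n$.
Let $B^j$ be the union of the remainders of the rays $R_i^j$ over all~$i$.
The graphs $B^1,\ldots,B^k$ lie in one component of $G-\Phi_n$.

Starting with $B^1$, we list the graphs $B^j$ one by one.
At each step we take a shortest path in $G-\Phi_n$, possibly trivial, from the union of the listed graphs to the union of the others.
If it runs from a listed $B^j$ to an unlisted $B^{j'}$, we list $B^{j'}$ next.
We also select a remainder of a ray $R_i^j$ that contains its first vertex, and a remainder of a ray $R_{i'}^{j'}$ that contains its last vertex.
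By minimality the path has no edge in $B^1\cup\dots\cup B^k$, and hence none in any of $D_0,D_1,\ldots$\,.
Let $N_n$ be the set of the lower indices of all the selected rays, so that $|N_n|<2k$.
The remainder of any $R_i^j$ meets that of~$R_0^j$.
Therefore the remainders of $R_0^1,\ldots,R_0^k$ lie in one component of
\[
 G-\Phi_n-\bigcup\,\{\,E(D_i)\mid i\notin N_n\cup\{0\}\,\}.
\]
Now partition the positive integers into $2k$ infinite sets.
Every $N_n$ avoids one of them, so one of them, $I$ say, is avoided by $N_n$ for infinitely many~$n$.
Every finite edge set is contained in $\Phi_n$ for such an~$n$, and the claim follows.

By the claim, for every finite edge set $\Phi$ some component of $G'-\Phi$ contains tails of all of $R_0^1,\ldots,R_0^k$.
This component meets every~$R_i^j$.
So we can choose recursively, for $i\in I$, edge-disjoint finite connected graphs $Z_i\subseteq G'$ such that $Z_i$ meets all $k$ rays of~$D_i$.
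The graphs $D_i\cup Z_i$ with $i\in I$ are infinitely many edge-disjoint clusters.

Finally, let $k=3$.
Then $S_3$ is a cluster, so it remains to find a copy of $S_3$ in every cluster.
Given three disjoint rays in a connected graph, take a shortest path that joins two of them.
Together with tails of these two it forms a double ray that avoids the third.
Adding a shortest path from this double ray to the third ray, and a tail of that ray, we obtain a copy of~$S_3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A79} T.~Andreae, \emph{\"Uber eine Eigenschaft lokalfiniter, unendlicher B\"aume}, J. Combin. Theory Ser.~B \textbf{27} (1979), 202--215.

\bibitem{A81} T.~Andreae, \emph{\"Uber maximale Systeme von kantendisjunkten unendlichen Wegen in Graphen}, Math. Nachr. \textbf{101} (1981), 219--228.

\bibitem{A02} T.~Andreae, \emph{On disjoint configurations in infinite graphs}, J. Graph Theory \textbf{39} (2002), 222--229.

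\bibitem{BCP} N.~Bowler, J.~Carmesin and J.~Pott, \emph{Edge-disjoint double rays in infinite graphs: a Halin type result}, J. Combin. Theory Ser.~B \textbf{111} (2015), 1--16; arXiv:1307.0992.

\bibitem{U1} N.~Bowler, C.~Elbracht, J.~Erde, J.~P.~Gollin, K.~Heuer, M.~Pitz and M.~Teegen, \emph{Ubiquity in graphs I: Topological ubiquity of trees}, arXiv:1806.04008.

\bibitem{U3} N.~Bowler, C.~Elbracht, J.~Erde, J.~P.~Gollin, K.~Heuer, M.~Pitz and M.~Teegen, \emph{Ubiquity in graphs III: Ubiquity of locally finite graphs with extensive tree-decompositions}, arXiv:2012.13070.

\bibitem{BHJ} H.~Bruhn, M.~Heinlein and F.~Joos, \emph{The edge-Erd\H{o}s--P\'osa property}, Combinatorica \textbf{41} (2021), 147--173.

\bibitem{C} J.~Carmesin, \emph{On Andreae's Ubiquity Conjecture}, arXiv:2210.02711.

\bibitem{D} R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{GVY} N.~Garg, V.~V.~Vazirani and M.~Yannakakis, \emph{Primal-dual approximation algorithms for integral flow and multicut in trees}, Algorithmica \textbf{18} (1997), 3--20.

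\bibitem{H65} R.~Halin, \emph{\"Uber die Maximalzahl fremder unendlicher Wege in Graphen}, Math. Nachr. \textbf{30} (1965), 63--85.

\bibitem{H70} R.~Halin, \emph{Die Maximalzahl fremder zweiseitig unendlicher Wege in Graphen}, Math. Nachr. \textbf{44} (1970), 119--127.

\bibitem{H75} R.~Halin, \emph{A problem in infinite graph-theory}, Abh. Math. Sem. Univ. Hamburg \textbf{43} (1975), 79--84.

\bibitem{K} J.~Kurkofka, \emph{Ubiquity and the Farey graph}, European J. Combin. \textbf{95} (2021), 103326; arXiv:1912.02147.

\bibitem{PRS} M.~Pitz, L.~Real and R.~Schaut, \emph{On order-compatible paths in infinite graphs}, arXiv:2603.08454.

\end{thebibliography}

\end{document}
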